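\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand*\labelenumi{(\theenumi)}

\title{Aperiodicity of root-closed subgroups under automorphisms of relatively hyperbolic groups}
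\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated torsion free group which is hyperbolic relative to an arbitrary finite family $\cP$. We construct a finite index subgroup of $\Out(G,\cP)$ in which aperiodicity can only fail because of the peripheral subgroups. This gives a necessary and sufficient condition for $\Out(G,\cP)$ to have an aperiodic finite index subgroup in the sense of Guerch. We obtain a similar criterion for free products of countable groups.

The aperiodicity that we prove applies to root-closed quasiconvex subgroups, and not only to elements and free factors. For instance, an outer automorphism of a free group $F_N$ acting trivially on $H_1(F_N,\ZZ/3\ZZ)$ fixes every periodic conjugacy class of finitely generated root-closed subgroups. Examples show that neither root-closedness nor quasiconvexity can be dropped.
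\end{abstract}

\section{Introduction}

An outer automorphism of a group $G$ may move conjugacy classes of elements or of subgroups along finite orbits. To study subgroups of $\Out(G)$, it is useful to have one finite index subgroup in which this does not happen. Following Guerch~\cite{Gue}, call a subgroup $\Gamma\subseteq\Out(G)$ \emph{aperiodic} if it is torsion free, if each of its elements fixes its periodic conjugacy classes of elements and of free factors, and if each automorphism representing an element of $\Gamma$ fixes its periodic elements. When $G$ has a peripheral structure, free factors are taken relative to it.

The classical examples are kernels of actions on $H_1(G,\ZZ/3\ZZ)$. Their aperiodicity properties are due to Minkowski for $\ZZ^n$, to Serre and Ivanov~\cite{Iva} for surface groups, and to Handel--Mosher~\cite[Theorems~II.3.1, II.4.1]{HM} for the kernel $\IA(F_N,3)\subseteq\Out(F_N)$. Guerch~\cite[Theorems~1.1, 1.2]{Gue} constructed aperiodic finite index subgroups in two further cases. The first is that of toral relatively hyperbolic groups. The second is that of finitely presented torsion free free products satisfying his Standing Assumptions. These ask each $\Out(G_i)$ to have a torsion free finite index subgroup which is aperiodic on elements and on conjugacy classes of finite tuples.

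We enlarge both the class of groups and the class of objects. A subgroup $H\subseteq G$ is \emph{root-closed} if $g^n\in H$ with $n\geq1$ implies $g\in H$. In a torsion free group, malnormal subgroups, and in particular free factors, are root-closed. For toral relatively hyperbolic groups our result reads as follows.

\begin{theo}\label{thm:toral}
Let $G$ be a toral relatively hyperbolic group, with its noncyclic maximal abelian subgroups as peripheral subgroups. There is a torsion free finite index subgroup $\Gamma\subseteq\Out(G)$ with the following properties. Let $\phi\in\Gamma$, and let $H\subseteq G$ be a finitely generated subgroup which is either malnormal, or root-closed and relatively quasiconvex.
\begin{enumerate}
\item Every $\phi$-periodic conjugacy class of finite tuples of elements is fixed by $\phi$.
\item If the conjugacy class $[H]$ is $\phi$-periodic, then it is fixed by $\phi$.
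\item For every $\Phi\in\phi$, every $\Phi$-periodic coset $Hg$ is $\Phi$-invariant.
\end{enumerate}
If $G=F_N$, one can take $\Gamma=\IA(F_N,3)$.
\end{theo}

To our knowledge, Item~(2) is new already for free groups, where it covers all finitely generated root-closed subgroups.

The general statement needs some terminology. Let $H\subseteq G$ be root-closed. We say that $\phi\in\Out(G)$ is \emph{neat modulo $H$} if, for every $\Psi\in\Aut(G)$ representing a positive power of $\phi$, every $\Psi$-periodic coset $Hg$ is $\Psi$-invariant. We say that $\phi$ is \emph{neat} if this holds for $H=\{1\}$, that is, if periodic elements are fixed.

Let $\cP$ be a finite set of conjugacy classes of nontrivial subgroups, coming from a relatively hyperbolic structure or from a free product decomposition of $G$. Let $\Out(G,\cP)$ be its stabiliser in $\Out(G)$. A subgroup $P$ with $[P]\in\cP$ is \emph{maximal peripheral}. A subgroup or an element is \emph{peripheral} if it is trivial or lies in such a $P$. If $\phi$ fixes $[P]$, it has a restriction $\phi_{|P}\in\Out(P)$. For $\phi$ fixing every class in $\cP$, a subgroup $H$ is \emph{$\phi$-admissible} if it is root-closed and every $\phi_{|P}$ is neat modulo $H\cap P$. If the $\phi_{|P}$ are neat, this last condition holds whenever each $H\cap P$ is $\{1\}$ or $P$. We consider the following properties.
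\begin{itemize}
\item[(A1)] $\phi$ is neat.
\item[(A2)] If a nonperipheral subgroup is fixed elementwise by a representative of a positive power of $\phi$, then it is fixed elementwise by a representative of $\phi$.
\item[(A3)] (For a given subgroup $H$.) $\phi$ is neat modulo $H$. Moreover, if $H$ is nonperipheral and $[H]$ is $\phi$-periodic, then $[H]$ is fixed by $\phi$.
\end{itemize}
Our main theorem is the following.

\begin{theo}\label{thm:main}
Let $G$ be a finitely generated torsion free group, hyperbolic relative to $\cP$. There is a finite index subgroup $\Out^\circ(G,\cP)\subseteq\Out(G,\cP)$, fixing each class in $\cP$, with the following property. If $\phi\in\Out^\circ(G,\cP)$ and all the restrictions $\phi_{|P}$ are neat, then $\phi$ satisfies {\rm(A1)} and {\rm(A2)}, and it satisfies {\rm(A3)} for every finitely generated $\phi$-admissible subgroup which is relatively quasiconvex or malnormal.
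\end{theo}

The hypothesis on the restrictions is necessary, since it follows from (A1). It holds on a finite index subgroup when the peripheral subgroups are residually torsion free nilpotent (Lemma~\ref{lem:nilpotent}).

For free products the subgroup is explicit and finite generation is not needed. Let $G=G_1\ast\dots\ast G_k\ast F_N$ with each $G_i$ nontrivial, and let $\cG=\{[G_1],\dots,[G_k]\}$. Let $\Out_3(G,\cG)$ be the group of outer automorphisms which fix each $[G_i]$ and act trivially on
\[V(G,\cG)=H_1\big(G/\langle\!\langle G_1,\dots,G_k\rangle\!\rangle,\ZZ/3\ZZ\big)\simeq(\ZZ/3\ZZ)^N.\]

\begin{theo}\label{thm:free}
Assume that the $G_i$ are countable and torsion free. Let $\phi\in\Out_3(G,\cG)$ be such that every $\phi_{|G_i}$ is neat. Then $\phi$ satisfies {\rm(A1)} and {\rm(A2)}, and it satisfies {\rm(A3)} for every $\phi$-admissible subgroup of finite Kurosh rank.
\end{theo}

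These two theorems determine exactly when an aperiodic finite index subgroup exists.

\begin{coro}\label{coro:iff}
Say that a group of outer automorphisms satisfies $(\ast)$ if it has a finite index subgroup whose elements are neat and fix their periodic conjugacy classes of elements.
\begin{enumerate}
\item Let $(G,\cP)$ be as in Theorem~\ref{thm:main}, with $[G]\notin\cP$. Then $\Out(G,\cP)$ has an aperiodic finite index subgroup if and only if, for every $[P]\in\cP$, the image in $\Out(P)$ of the stabiliser of $[P]$ in $\Out(G,\cP)$ satisfies $(\ast)$.
\item Let $(G,\cG)$ be a free product of countable groups with $k+N\geq2$. Then $\Out(G,\cG)$ has an aperiodic finite index subgroup if and only if $G$ is torsion free and every $\Out(G_i)$ satisfies $(\ast)$.
\end{enumerate}
\end{coro}

We also treat periodic splittings (Corollary~\ref{coro:splittings}) and virtually torsion free groups (Corollary~\ref{coro:torsion}). The examples of Section~\ref{sec:examples} show that Theorem~\ref{thm:toral} does not extend to all quasiconvex subgroups, nor to all finitely generated root-closed subgroups of a hyperbolic group, nor to peripheral conjugacy classes when the peripheral subgroups are nilpotent.

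Here is an outline of the proof. As in~\cite{Gue}, we let the suspension $E=G\rtimes\ZZ$ of $\phi$ act on trees. A periodic class $[H]$ gives a subgroup $K=H\rtimes\ZZ$ of $E$. We show that the elements of $E$ having a power in $K$ form a subgroup which surjects onto $\ZZ$. The point of this formulation is that it can be assembled from vertex stabilisers (Lemma~\ref{lem:gluing}). In the one-ended case, the tree is the canonical JSJ tree, refined along Nielsen--Thurston reduction curves. For a free product, it is either an invariant free splitting, or a tree which depends on $H$. The latter records where the translates of the minimal subtree of $H$ overlap with maximal multiplicity in the limit $\RR$-tree of a train track.

This last construction is modelled on the finite index phenomena for subgroups carrying a lamination found by Bestvina--Feighn--Handel~\cite{BFH} and Reynolds~\cite{Rey}, and it uses Guirardel's transverse coverings~\cite{Gui}. A different covering, built from minimal subtrees of a simplicial tree, appears in work of Andrew--Guerch--Horbez--Wade~\cite{AGHW}. The homological arguments in Lemmas~\ref{lem:primitive} and~\ref{lem:points} are adapted from~\cite{HM} and~\cite{Gue}. No theorem of~\cite{Gue} is used.

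Our methods need relative hyperbolicity, and we leave the following open.

\begin{ques}
Does Theorem~\ref{thm:toral}(2) hold for root-closed convex cocompact subgroups of compact special groups?
\end{ques}

Section~\ref{sec:background} collects background, and Section~\ref{sec:roots} studies roots in the suspension. Theorem~\ref{thm:free} is proved in Section~\ref{sec:free} and Theorem~\ref{thm:main} in Section~\ref{sec:relhyp}. Section~\ref{sec:applications} contains the applications and the examples.

\section{Background}\label{sec:background}

Unless stated otherwise, $G$ is torsion free. The stabiliser of $x$ in a group $L$ is written $L_x$.

\subsection{Free products and train tracks}

Let $(G,\cG)$ be a free product of countable groups. A \emph{$(G,\cG)$-splitting} is a minimal simplicial $G$-tree without inversions in which every $G_i$ is elliptic. Its quotient graph is finite. It is \emph{free} if its edge stabilisers are trivial, and it is a \emph{Grushko tree} if moreover its vertex stabilisers are peripheral. The action on a Grushko tree shows that nonperipheral elements have cyclic centralisers, and that a subgroup consisting of peripheral elements is peripheral.

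A \emph{free factor system} is the set $\cF$ of conjugacy classes of nontrivial vertex stabilisers of a free $(G,\cG)$-splitting. It is \emph{proper} if $\cF\neq\{[G]\}$, and it \emph{carries} the subgroups which are elliptic in that splitting. By the Kurosh theorem, chains of free factor systems have bounded length, and every family of subgroups is carried by a smallest free factor system. If $[A]\in\cF$, then $(G,\cF)$ and $(A,\cG_{|A})$ are free products, where $\cG_{|A}$ consists of the classes of the maximal peripheral subgroups contained in $A$.

A subgroup $H$ has \emph{finite Kurosh rank} if it acts cocompactly on a subtree of some (equivalently, any) Grushko tree. Examples are finitely generated subgroups and $(G,\cG)$-free factors. In this case $H$ also has finite Kurosh rank in $(G,\cF)$, and so does $H\cap A$ in $(A,\cG_{|A})$. This is seen on a Grushko tree which collapses onto a splitting defining $\cF$.

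\begin{lem}\label{lem:graph}
Let $\phi\in\Out_3(G,\cG)$ preserve a $(G,\cG)$-splitting $U$. Assume that the induced automorphism of the graph $G\backslash U$ fixes every leaf, and that it fixes a vertex if this graph is a circle. Then it is the identity.
\end{lem}

\begin{proof}
The group $H_1(G\backslash U,\ZZ/3\ZZ)$ is an equivariant quotient of $V(G,\cG)$. By~\cite[Lemma~1.1]{Iva}, an automorphism of a finite connected graph which fixes the leaves and acts trivially on this group is the identity or a rotation of a circle.
\end{proof}

\begin{theo}[{\cite[Theorem~8.24]{FM}}, after~\cite{BH}]\label{thm:tt}
Assume that $\cG$ is maximal among proper $\phi$-invariant free factor systems, and let $\Phi\in\phi$. There are a Grushko tree $S$ and a map $f\colon S\to S$ with $f(gx)=\Phi(g)f(x)$, sending vertices to vertices and edges to nontrivial edge paths, such that every $f^n$ is injective on every edge and the transition matrix of $f$ is irreducible.
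\end{theo}

The next lemma is a form of the Shenitzer--Swarup unfolding lemma, see~\cite[Lemma~6.11]{Hor}. We include the short proof.

\begin{lem}\label{lem:unfolding}
Let $U$ be a nontrivial $(G,\cG)$-splitting whose edge stabilisers are cyclic and nonperipheral. Then one proper free factor system carries all of them.
\end{lem}

\begin{proof}
For an edge $e$ of $U$, let $A_e$ be the axis of $G_e$ in a Grushko tree $S$. Fix an edge $\epsilon$ of $S$ lying on one of these axes. There are finitely many orbits of pairs $(e,\epsilon')$ with $\epsilon'$ an edge of $A_e$, and $G_\epsilon$ is trivial. So $\epsilon\subseteq A_e$ for only finitely many $e$, and some vertex $v$ of $U$ is adjacent to exactly one such edge $e$.

Collapse the edges of $S$ outside $G_v\epsilon$. In the resulting $G_v$-tree, a generator $c$ of $G_e$ has translation length $1$. The peripheral subgroups of $G_v$ are elliptic, and so are the stabilisers of the edges at $v$ outside $G_ve$. Hence $G_v=B\ast\langle c\rangle$, with all these subgroups conjugate into $B$. We have $B\neq\{1\}$, as otherwise $e$ would be the only edge at $v$. Blow up $v$ using this decomposition, and collapse the edges of $U$. This gives a nontrivial free $(G,\cG)$-splitting in which the edge groups of $U$ are elliptic.
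\end{proof}

\subsection{Transverse coverings}

A \emph{transverse covering} of an $\RR$-tree $T$ is a family $\cY$ of nondegenerate closed subtrees, any two of which share at most one point, such that every arc is covered by finitely many of them. Arcs are always compact and nondegenerate. The \emph{skeleton} of $\cY$ is a bipartite simplicial tree. Its vertex set is $V_0\sqcup V_1$, where $V_1=\cY$ and $V_0$ is the set of points lying in at least two members. It has an edge $(x,Y)$ whenever $x\in Y$. If $T$ is a minimal $G$-tree in which the $G_i$ are elliptic and $\cY$ is $G$-invariant, then the skeleton is a $(G,\cG)$-splitting~\cite[Lemmas~1.5, 1.15]{Gui}.

We need Guirardel's relative version of the structure theorem of Rips and Sela.

\begin{theo}[{\cite[Proposition~4.3]{Gui}}]\label{thm:rips}
Let $T$ be a nontrivial minimal $\RR$-tree for $G$ with trivial arc stabilisers. Let $\mathcal H$ be a finite family of elliptic subgroups containing the $G_i$, such that $G$ has no nontrivial free splitting relative to $\mathcal H$. Then $T$ has a $G$-invariant transverse covering such that each action of $G_Y$ on $Y$ is simplicial, or is an action on a line with dense orbits, or is dual to an arational measured foliation on a compact surface with fundamental group $G_Y$.
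\end{theo}

In the last case, the nontrivial point stabilisers of $G_Y$ in $Y$ are the boundary subgroups. Moreover $Y$ is indecomposable, so it lies in one member of any $G$-invariant transverse covering~\cite[Lemma~1.18]{Gui}.

\subsection{Relatively hyperbolic groups and JSJ decompositions}

Let $G$ be finitely generated and hyperbolic relative to $\cP$. We use the following standard facts, see~\cite{Osi,GL15}. A subgroup is \emph{elementary} if it is cyclic or peripheral. Every nontrivial elementary subgroup lies in a unique maximal one, which is malnormal. Every nonperipheral subgroup contains a nonperipheral element.

The only consequence of quasiconvexity that we use is the following condition on a subgroup $H$.
\begin{itemize}
\item[(F)] Every nonperipheral element of $G$ fixes only finitely many points of $G/H$.
\end{itemize}
It clearly holds if $H$ is malnormal. It holds if $H$ is relatively quasiconvex, because $H$ then has finite relative height by a theorem of Hruska--Wise~\cite{HrW}.

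\begin{theo}[{\cite[Section~3.3, Proposition~4.1]{GL15}, \cite[Theorem~9.18]{GL17}}]\label{thm:JSJ}
Assume that $G$ is nonelementary and one-ended relative to $\cP$. There is an $\Out(G,\cP)$-invariant cocompact simplicial $G$-tree, with a bipartition $V_0\sqcup V_1$ of its vertices, satisfying the following.
\begin{enumerate}
\item Peripheral subgroups are elliptic, and edge stabilisers are nontrivial.
\item The stabilisers of the vertices in $V_0$ are pairwise distinct maximal elementary subgroups.
\item Each $v\in V_1$ has nonelementary stabiliser and is rigid or QH. If $v$ is QH, then $G_v=\pi_1(\Sigma_v)$ for a compact hyperbolic surface $\Sigma_v$, and the incident edge groups and the peripheral subgroups of $G_v$ lie in boundary subgroups.
\item Some finite index subgroup of $\Out(G,\cP)$ acts trivially on the quotient graph, has trivial image in $\Out(G_v)$ for $v$ rigid, and acts by mapping classes of $\Sigma_v$ for $v$ QH.
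\end{enumerate}
\end{theo}

\section{First properties of roots in the suspension}\label{sec:roots}

Let $\Phi\in\phi\in\Out(G)$ and let $E=G\rtimes\langle t\rangle$, where $tgt^{-1}=\Phi(g)$. This group is torsion free. Let $\deg\colon E\to\ZZ$ be the projection. The elements of degree $n$ act on $G$, by conjugation, as the representatives of $\phi^n$. For a subgroup $K\subseteq E$, set
\[\sqrt K=\{s\in E\mid s^n\in K\text{ for some }n\geq1\}.\]
If $H=K\cap G$ is root-closed in $G$, then $\sqrt K\cap G=H$.

\subsection{Neatness}

Call a subgroup $L\subseteq E$ \emph{neat} if $[s^n,g]=1$ implies $[s,g]=1$ for all $s\in L\setminus G$, $g\in L\cap G$ and $n\geq1$. Thus $\phi$ is neat if and only if $E$ is.

Equivalently, $s^n=u^n$ implies $s=u$ for all $s,u\in L\setminus G$. Indeed, if $L$ is neat and $s^n=u^n$, then $g=s^{-1}u\in G$ commutes with $s^n$, hence with $s$, so that $g^n=1$ and $g=1$. For the converse, take $u=gsg^{-1}$.

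\begin{lem}\label{lem:neat}
Let $H\subseteq G$ be root-closed. Then $\phi$ is neat modulo $H$ if and only if $\sqrt K$ is a subgroup for every subgroup $K\subseteq E$ with $K\cap G=H$.
\end{lem}

\begin{proof}
Assume that $\phi$ is neat modulo $H$, and let $s,u\in\sqrt K\setminus G$. Some powers of $s$ and $u$ normalise $H$, hence so do $s$ and $u$. Let $L\subseteq N_E(H)/H$ be generated by their images. As $K/H$ is cyclic, these images have a common nontrivial power, which is central in $L$. So every element of degree zero of $L$ is a coset $Hg$ which is periodic under conjugation by $s$ and by $u$. It is therefore central in $L$. Thus $L$ is central-by-cyclic, hence abelian, and $su^{-1}\in\sqrt K$. Since $\sqrt K$ is a union of cosets of $H$ in $N_E(H)$, it is a subgroup.

Conversely, let $\deg s>0$ and $s^nHgs^{-n}=Hg$. Then $s^n$ normalises $H$, and $K=H\langle s^n\rangle$ contains $gs^ng^{-1}$. The group $\sqrt K$ contains $s$ and $gsg^{-1}$, and meets $G$ in $H$. So $s$ normalises $H$ and $sgs^{-1}g^{-1}\in H$. This gives $sHgs^{-1}=Hg$.
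\end{proof}

Suppose now that $\phi$ fixes each class of a peripheral structure $\cP$, with neat restrictions. By malnormality, $N_E(P)$ is the suspension of $\phi_{|P}$, and it contains the normaliser of every nontrivial subgroup of $P$. Call a subgroup $L\subseteq E$ \emph{basic} if it is abelian or of the form $N_E(P)$. Basic subgroups are neat. Lemma~\ref{lem:neat} also gives:
\begin{equation}\label{eq:basic}
\begin{gathered}
\text{if $L$ is basic and root-closed in $E$, and $K\cap G$ is $\phi$-admissible,}\\
\text{then $\sqrt{K\cap L}$ is a subgroup.}
\end{gathered}
\end{equation}

Property (A2) says that if $A$ is nonperipheral and $C_E(A)\nsubseteq G$, then $C_E(A)$ contains an element of degree one. To prove (A3), it suffices to consider the subgroups $K$ with $K\cap G=H\neq K$, and to show that $\sqrt K$ is a subgroup, which contains an element of degree one if $H$ is nonperipheral. Indeed, such a $K$ exists exactly when $[H]$ is periodic, and the group $\sqrt K$ normalises $H$. For $H=\{1\}$, (A3) is just (A1).

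\subsection{Actions of the suspension on trees}

In the next two lemmas, $E$ acts on a simplicial tree $U$ and preserves each part of a bipartition $V_0\sqcup V_1$ of its vertices. The action need not be minimal.

\begin{lem}\label{lem:gluing}
Let $(Z_v)_{v\in V_1}$ be subgroups $Z_v\subseteq E_v$ with $sZ_vs^{-1}=Z_{sv}$ for all $s\in E$. Let $K\subseteq E$ be a subgroup such that $H=K\cap G$ is root-closed in $G$, and let $W$ be a $K$-invariant subtree meeting $V_1$. Assume the following.
\begin{enumerate}
\item Each $Z_v$ contains an element of degree one, and so does $Z_v\cap E_w$ for every neighbour $w$ of $v$.
\item For every $w\in V_0$, the set $\sqrt{K_w}$ is a subgroup.
\item For every $v\in W\cap V_1$, we have $Z_v\subseteq\sqrt K$.
\end{enumerate}
Then $\sqrt K$ is a subgroup containing an element of degree one.
\end{lem}

\begin{proof}
In a subgroup contained in $\sqrt K$, all elements of degree one lie in the same right coset of $H$. For $v\in W\cap V_1$, let $c(v)$ be this coset for $Z_v$. If $v,v'\in W\cap V_1$ have a common neighbour $w$, then $\sqrt{K_w}$ shares elements of degree one with both $Z_v$ and $Z_{v'}$, so $c(v)=c(v')$. Hence $c$ is constant.

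Fix $v_0\in W\cap V_1$ and $u\in Z_{v_0}$ of degree one. For $h\in H$ we have $huh^{-1}\in Z_{hv_0}$, so $huh^{-1}\in Hu$. Thus $uHu^{-1}\subseteq H$, with equality because a power of $u$ lies in $K$. So $\widehat K=H\langle u\rangle$ is a subgroup with $\widehat K\cap G=H$. It is commensurable with $K$, so it lies in $\sqrt K$. It contains $Z_v$ for all $v\in W\cap V_1$.

It remains to show that every $s\in\sqrt K$ lies in $\widehat K$. Choose $n\geq 1$ with $s^n\in K\cap\widehat K$. Suppose first that $s^n$ fixes a neighbour $w$ of some $v\in W\cap V_1$. The group $\sqrt{K_w}$ then contains $s$ and an element $u'\in Z_v$ of degree one. So $s\in H\langle u'\rangle=\widehat K$.

Otherwise, there is $v\in W\cap V_1$ with $s^iv\in W$ for all $i\in\ZZ$. Indeed, if $s$ is loxodromic, its axis lies in $W$. If $s$ is elliptic, then $s^n$ fixes a vertex $v$ of $W$. By assumption $v\in V_1$ and $s^n$ fixes no other vertex, so $sv=v$. Now $L=\bigcap_{i}s^i\widehat Ks^{-i}$ contains $Z_v$ and $s^n$, and is normalised by $s$. So it has finite index in $L\langle s\rangle$. Take $u'\in Z_v$ of degree one. The element $s(u')^{-\deg s}$ of $G$ has a power in $L\cap G\subseteq H$. It therefore lies in $H$, and $s\in\widehat K$.
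\end{proof}

\begin{lem}\label{lem:acyl}
Assume the following.
\begin{enumerate}
\item Every vertex stabiliser in $E$ is neat.
\item For every edge $e$ at a vertex $v\in V_1$, the group $E_e$ is root-closed in $E_v$.
\item For distinct edges $e,e'$ at a vertex of $V_1$, the group $E_e\cap E_{e'}$ is trivial or is generated by an element of degree one.
\end{enumerate}
Then $E_w$ is root-closed in $E$ for every $w\in V_0$, and $\phi$ is neat. Moreover, if $A\subseteq G$ is not elliptic and $C_E(A)\nsubseteq G$, then $C_E(A)$ contains an element of degree one.
\end{lem}

\begin{proof}
By~(3), a nontrivial element of $G$ fixes at most one vertex of $V_0$.

Suppose that $s^n$ fixes $w\in V_0$ and that $s$ does not. Let $x$ be the vertex fixed by $s$ which is closest to $w$. Then $s^n$ fixes $[x,w]$, so $x\in V_0$ by~(2). Apply~(3) to the first two edges of $[x,w]$. We get an element $u$ of degree one which fixes them, with $s^n=(u^{\deg s})^n$ and $\deg s\neq0$. As $E_x$ is neat, $s=u^{\deg s}$, contradicting the choice of $x$. So $E_w$ is root-closed.

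Let $s^n=u^n\notin G$. If this element is elliptic, it either fixes a vertex of $V_0$ or has only one fixed vertex. In both cases $s$ and $u$ fix a common vertex, and $s=u$ by~(1). If it is loxodromic, then $s^{-1}u\in G$ fixes its axis pointwise, and again $s=u$. So $\phi$ is neat.

Finally, let $r\in C_E(A)\setminus G$. Nontrivial elements of $A$ have bounded fixed sets, so $A$ contains a loxodromic element $a$. The element $r$ preserves the oriented axis of $a$. If $r$ is elliptic, it fixes this axis pointwise, and we set $r'=r$. If $r$ is loxodromic, then $A$ acts freely by translations on this axis, so $A$ is abelian. We then choose $r'=r^ia^j$, with $i\neq0$, fixing the axis pointwise. In both cases $r'\notin G$ centralises $A$. By~(3) it is a power of an element of degree one, which centralises $A$ by neatness.
\end{proof}

\section{Periodic subgroups of free products}\label{sec:free}

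In this section we prove Theorem~\ref{thm:free}, by induction on $k+N$. If $k+N\leq1$, then either $G$ is peripheral or $E$ is abelian, and the theorem is clear. Assume that $k+N\geq2$. Throughout, $H\neq\{1\}$ is $\phi$-admissible of finite Kurosh rank, and $K\cap G=H\neq K$.

\subsection{Reduction to the irreducible case}

Let $\cF$ be a maximal proper $\phi$-invariant free factor system, and let $[A]\in\cF$. The space $V(A,\cG_{|A})$ embeds in $V(G,\cG)$. These subspaces are independent as $[A]$ varies, and the quotient by their sum is $V(G,\cF)$. If $A$ contains a conjugate of some $G_i$, then $\phi$ fixes $[A]$ because it fixes $[G_i]$. Otherwise $V(A,\cG_{|A})\neq0$, and $\phi$ fixes $[A]$ because it fixes this subspace. Hence $\phi\in\Out_3(G,\cF)$ and $\phi_{|A}\in\Out_3(A,\cG_{|A})$.

By induction, the theorem holds for each $\phi_{|A}$. So these restrictions are neat, and $H$ is $\phi$-admissible for $\cF$. The normaliser of a nontrivial subgroup of $A$ lies in $N_E(A)$, so (A2) and the second half of (A3) hold for subgroups of $A$. It is therefore enough to prove the theorem for $(G,\cF)$. From now on, we assume that $G$ is not cyclic and that
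\begin{equation}\label{eq:irreducible}
\text{$\cG$ is maximal among proper $\phi$-invariant free factor systems.}
\end{equation}
It follows that a $\phi$-invariant family of conjugacy classes of subgroups which is carried by a proper free factor system consists of peripheral subgroups. Indeed, the smallest system carrying it is $\phi$-invariant.

\begin{lem}\label{lem:simplicial}
The theorem holds if $\phi$ preserves a nontrivial free $(G,\cG)$-splitting.
\end{lem}

\begin{proof}
By~\eqref{eq:irreducible}, this splitting is a Grushko tree. Let $U$ be its barycentric subdivision, and let $V_1$ be the set of midpoints. The vertices of $G\backslash U$ with nontrivial group are fixed by $\phi$. They include all leaves, and there is at least one of them if $G\backslash U$ is a circle. By Lemma~\ref{lem:graph}, $\phi$ acts trivially on $G\backslash U$.

So, for $v\in V_1$, the group $E_v$ is generated by an element of degree one and fixes both edges at $v$. For $w\in V_0$, the group $E_w$ is basic. Lemma~\ref{lem:acyl} gives (A1) and (A2), and shows that $E_w$ is root-closed. By~\eqref{eq:basic}, each $\sqrt{K_w}$ is a subgroup.

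If $H$ is peripheral, then $K=K_w$ for some $w\in V_0$, and (A3) holds. Otherwise, let $W$ be the minimal subtree of $H$. It is $K$-invariant and $H\backslash W$ is finite, so $K_v\neq\{1\}$ for all $v\in W\cap V_1$. Lemma~\ref{lem:gluing}, with $Z_v=E_v$, gives (A3).
\end{proof}

In the rest of the section, we assume that $\phi$ preserves no nontrivial free $(G,\cG)$-splitting.

\subsection{The limit tree}

Let $f\colon S\to S$ be given by Theorem~\ref{thm:tt}, and let $\lambda$ be the Perron--Frobenius eigenvalue of its transition matrix. If $\lambda=1$, then $f$ is an automorphism of $S$, which we have excluded. So $\lambda>1$. The next argument follows~\cite[Lemma~II.4.2]{HM} and~\cite[Section~5.2]{Gue}.

\begin{lem}\label{lem:primitive}
The transition matrix of $f$ is primitive.
\end{lem}

\begin{proof}
Otherwise, the edges of $X=G\backslash S$ are partitioned into subgraphs $X_i$, with $i\in\ZZ/p\ZZ$ and $p\geq2$, such that $f(X_i)\subseteq X_{i+1}$. Call a vertex of $X$ \emph{marked} if its group is nontrivial. The map $f$ fixes every marked vertex, and the induced map $f_*$ on chains with coefficients in $\ZZ/3\ZZ$ fixes every cycle. So $X_0$ contains no circle.

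The images of an edge of $X_0$ under the powers of $f^p$ are arbitrarily long paths in the forest $X_0$, and they backtrack only at marked vertices. Hence $X_0$ contains an arc $\gamma$ joining two distinct marked vertices. The chain $f_*\gamma$ has the same boundary as $\gamma$. So it is nonzero, and $f_*\gamma-\gamma$ is a cycle. This cycle is fixed by $f_*$, which gives $f_*^2\gamma+\gamma=2f_*\gamma$. The right-hand side is nonzero and supported in $X_1$, while the left-hand side involves no edge of $X_1$. This is a contradiction.
\end{proof}

Give $S$ a $G$-invariant metric for which $f$ stretches each edge uniformly by $\lambda$. As in~\cite{GJLL}, the pseudometric $\lim_n\lambda^{-n}d(f^nx,f^ny)$ defines an $\RR$-tree $T$ and an equivariant surjection $\pi\colon S\to T$. The map $\pi$ is isometric on $f^n(e)$ for every edge $e$ and every $n\geq0$. Setting $t\pi(x)=\pi(f(x))$ extends the action of $G$ to an action of $E$, in which $s$ multiplies distances by $\lambda^{\deg s}$.

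Every arc of $T$ is covered by finitely many images of edges. So it contains an arc $\pi(J)$, where $J$ is a segment of an edge of $S$. We write $J_n$ for the middle third of the segment $f^n(J)$. If the endpoints of a segment of $S$ are at distance $o(\lambda^n)$ from those of $f^n(J)$, then this segment contains $J_n$ for large $n$.

\begin{lem}\label{lem:limit}
\begin{enumerate}
\item For any two arcs $I,I'$ of $T$, finitely many $G$-translates of $I$ cover $I'$. The action of $G$ on $T$ is minimal.
\item A nontrivial element of $E$ fixes at most one point of $T$. In particular, each $E_x$ is root-closed in $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\pi(J)\subseteq I$. By Lemma~\ref{lem:primitive}, for large $n$ the segment $f^n(J)$ contains an edge of each orbit. So finitely many $G$-translates of $t^nI$ cover $t^nI'$, and we apply $t^{-n}$. It follows that $T$ has no proper nondegenerate invariant subtree. If $G$ fixed a point, then $T$ would be bounded, which is impossible since $\lambda>1$.

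(2) The first assertion is clear in nonzero degree. Suppose that $g\in G$ fixes an arc $\pi(J)$. Then $g_n=\Phi^n(g)$ moves the endpoints of $f^n(J)$ by $o(\lambda^n)$, so $g_nJ_n\subseteq f^n(J)$ for large $n$. But $g_n$ fixes $\pi(f^n(J))$ pointwise, and $\pi$ is injective on $f^n(J)$. So $g_n$ fixes $J_n$ pointwise, and $g=1$. Finally, if $s^n\neq1$ fixes $x$, it also fixes $sx$, so $sx=x$.
\end{proof}

\begin{lem}\label{lem:skeleton}
Let $\cY$ be an $E$-invariant transverse covering of $T$, with skeleton $U$. Then $G$ is transitive on $\cY$, and the $G$-stabilisers of the edges of $U$ are nontrivial. If $E_x$ contains an element of degree one for every $x\in V_0$, then so does $E_e$ for every edge $e$ of $U$.
\end{lem}

\begin{proof}
Transitivity follows from Lemma~\ref{lem:limit}(1). If some edge had trivial $G$-stabiliser, collapsing the edges with nontrivial $G$-stabiliser would give a nontrivial $\phi$-invariant free splitting. Under the last hypothesis, $\phi$ fixes every vertex of $G\backslash U$, hence every edge by Lemma~\ref{lem:graph}.
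\end{proof}

\subsection{Point stabilisers}

A nonperipheral elliptic element forces a surface to appear, as in~\cite[Section~4]{BH}. Step~3 below is a variant of a computation in~\cite[Section~4]{Gue}.

\begin{lem}\label{lem:points}
Let $x\in T$ with $G_x\neq\{1\}$. Then $E_x$ contains an element of degree one. Moreover, either $G_x$ is maximal peripheral and $E_x=N_E(G_x)$, or $G_x$ is cyclic and $E_x\simeq\ZZ^2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:limit}(2), we have $E_x=N_E(G_x)$. Each $G_i$ is elliptic in $T$, so if $G_x$ is peripheral, then it is maximal peripheral and the conclusion holds. We may thus assume that some nonperipheral element is elliptic in $T$.

\medskip
\noindent{\it Step 1. The tree $T$ has an $E$-invariant transverse covering by trees dual to surface foliations.}

By~\eqref{eq:irreducible}, no proper free factor system carries all the elliptic elements. By the chain condition, this already holds for finitely many of them. So Theorem~\ref{thm:rips} provides a covering $\cY$. A member cannot be simplicial: the translates of the middle third of an edge would not cover this edge, contradicting Lemma~\ref{lem:limit}(1). It cannot be a line with dense orbits: its stabiliser, being torsion free and acting faithfully, would be a noncyclic abelian group of nonperipheral elements. So every member is of surface type.

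For $s\in E$, the family $s\cY$ is again a $G$-invariant transverse covering. By indecomposability, each member of $\cY$ lies in a member of $s\cY$. Applying this also to $s^{-1}$, we get $s\cY=\cY$. Let $U$ be the skeleton. Fix $Y\in\cY$, and write $G_Y=\pi_1(\Sigma)$.

\medskip
\noindent{\it Step 2. For every $x\in V_0$, the group $G_x$ is maximal peripheral.}

By Lemma~\ref{lem:skeleton}, the edge groups of $U$ are nontrivial, so they are boundary subgroups, and in particular cyclic. Suppose that some of them are nonperipheral, and collapse the other edges. Lemma~\ref{lem:unfolding} shows that the $\phi$-invariant family of nonperipheral edge groups is carried by a proper free factor system. This contradicts~\eqref{eq:irreducible}. So all edge groups are peripheral.

The group $G_Y$ is not elliptic in $S$, while its incident edge groups are. Blow up the vertex $Y$ of $U$ into the minimal subtree of $G_Y$ in $S$, and collapse the edges of $U$. We obtain a nontrivial free $(G,\cG)$-splitting in which all the $G_x$ with $x\in V_0$ are elliptic. By~\eqref{eq:irreducible}, these groups are peripheral.

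\medskip
\noindent{\it Step 3. Every boundary subgroup $B$ of $G_Y$ is centralised by an element of degree one of $E_Y$.}

Suppose first that $B$ is peripheral, and let $x\in Y$ be its fixed point. Then $E_Y\cap E_x$ contains an element $u$ of degree one. For $x\in V_0$ this follows from Step~2 and Lemma~\ref{lem:skeleton}. For $x\notin V_0$, we have $E_x\subseteq E_Y$, and $G_x=B$ is maximal peripheral. The element $u$ normalises $B\simeq\ZZ$, so $u^2$ centralises $B$. As $E_x$ is basic, hence neat, $u$ centralises $B$.

Let $c_1,\dots,c_q$ be the nonperipheral boundary curves, each given an orientation. Let $\overline\Sigma$ be obtained by capping the other boundary curves with discs. By Step~2, a maximal peripheral subgroup is either a group $G_x$ with $x\in V_0$ or a conjugate of a boundary subgroup. Hence
\[G/\langle\!\langle G_1,\dots,G_k\rangle\!\rangle\simeq\pi_1(\overline\Sigma)\ast\pi_1(G\backslash U),\]
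and $H_1(\overline\Sigma,\ZZ/3\ZZ)$ embeds in $V(G,\cG)$. Since $G$ is transitive on $\cY$, the group $E_Y$ has an element of degree one. It induces an outer automorphism $\psi$ of $\pi_1(\Sigma)$ which permutes the classes of the $c_j^{\pm1}$ and acts trivially on $H_1(\overline\Sigma,\ZZ/3\ZZ)$. We must show that $\psi$ fixes the conjugacy class of each $c_j$.

If $\Sigma$ is nonorientable, the $c_j$ are linearly independent in $H_1(\overline\Sigma,\ZZ/3\ZZ)$, and we are done. Assume that $\Sigma$ is oriented, and give the $c_j$ the boundary orientation. The only relation between their homology classes is $\sum_jc_j=0$, so these classes are pairwise distinct. By the Dehn--Nielsen--Baer theorem, $\psi$ is a mapping class. It suffices to check that it preserves the orientation. This holds if there is a peripheral boundary curve, by the first paragraph. It holds if $\Sigma$ has positive genus, because $\psi$ preserves the intersection form modulo $3$. In the remaining case, $\Sigma$ is planar with $q\geq3$ boundary curves. Then $c_i\neq-c_j$ in homology for all $i,j$, so $\psi$ cannot reverse the orientation.

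\medskip
To conclude, let $G_x$ be nonperipheral. By Step~2, $x$ lies in a single member of $\cY$, so $G_x$ is conjugate to a boundary subgroup. By Step~3, $E_x=G_x\times\langle u\rangle$ with $\deg u=1$.
\end{proof}

\subsection{Overlaps of minimal subtrees and proof of Theorem~\ref{thm:free}}

Since arc stabilisers are trivial, a subgroup of $G$ either fixes a point of $T$ or contains a hyperbolic element. Suppose that $H$ contains one. For a coset $\sigma=sK\in E/K$, let $H_\sigma=sHs^{-1}$ be its stabiliser in $G$. Let $T_\sigma$ and $S_\sigma$ be the minimal subtrees of $H_\sigma$ in $T$ and in $S$. We have $sT_\sigma=T_{s\sigma}$ for all $s\in E$.

\begin{lem}\label{lem:overlap}
There is $M$ such that every arc of $T$ lies in $T_\sigma$ for at most $M$ cosets $\sigma$.
\end{lem}

\begin{proof}
The group $G$ has finitely many orbits in $E/K$, and each $H_\sigma\backslash S_\sigma$ is finite. So the pairs $(\sigma,e)$, with $e$ an edge of $S_\sigma$, fall into a finite number $M$ of $G$-orbits. As edge stabilisers are trivial, each edge of $S$ lies in $S_\sigma$ for at most $M$ cosets.

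Let $I$ be an arc lying in $T_{\sigma_1},\dots,T_{\sigma_d}$, with the $\sigma_i$ distinct. An arc of a minimal subtree is covered by finitely many axes. After shrinking $I$, we may therefore assume that $I$ lies in the axis of some $h_i\in H_{\sigma_i}$ for each $i$, and that $I=\pi(J)$ with $J$ a segment of an edge. A hyperbolic isometry $h$ of a tree satisfies
\[2\,d(p,\Ax(h))=2\,d(p,hp)-d(p,h^2p).\]
Apply this formula in $S$ and in $T$. For each endpoint $p$ of $J$ we get
\[\lim_{n\to\infty}\lambda^{-n}d_S\big(f^n(p),\Ax(\Phi^n(h_i))\big)=d_T\big(\pi(p),\Ax(h_i)\big)=0.\]
So, for large $n$, the axes of all the $\Phi^n(h_i)$ contain $J_n$, and $J_n$ contains an edge. This edge lies in $S_{t^n\sigma_i}$ for every $i$. Hence $d\leq M$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:free}]
Let $A\subseteq G$ be a nontrivial subgroup centralised by $s^n$, with $s\notin G$. Conjugation by $s^n$ multiplies translation lengths in $T$ by a factor different from $1$. So $A$ fixes a point $x$, which is unique. Then $s^n\in E_x$, and $s\in E_x$ by Lemma~\ref{lem:limit}(2). By Lemma~\ref{lem:points}, $E_x$ is basic, hence neat, so $s$ centralises $A$. This proves (A1). If $A$ is nonperipheral, then $E_x$ is abelian and contains an element of degree one. This proves (A2).

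We turn to (A3). By~\eqref{eq:basic}, $\sqrt{K_x}$ is a subgroup whenever $G_x\neq\{1\}$. If $H$ fixes a point $x$, then $K=K_x$, so $\sqrt K$ is a subgroup. If moreover $H$ is nonperipheral, then $\sqrt K=E_x\simeq\ZZ^2$, which contains an element of degree one.

Assume that $H$ fixes no point. By Lemma~\ref{lem:overlap}, there is a largest $d$ for which some intersection $T_{\sigma_1}\cap\dots\cap T_{\sigma_d}$, with the $\sigma_i$ distinct, is nondegenerate. Let $\cY$ be the $E$-invariant family of all these nondegenerate intersections. By maximality of $d$, if $Y\in\cY$ shares an arc with $T_\sigma$, then $\sigma$ is one of the $d$ cosets defining $Y$, and $Y\subseteq T_\sigma$. It follows that distinct members of $\cY$ share at most one point, and that $E_Y$ permutes the $d$ cosets defining $Y$. By Lemma~\ref{lem:limit}(1), every arc of $T$ is a finite union of arcs, each contained in a member of $\cY$. This also shows that the members are closed. So $\cY$ is a transverse covering.

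We apply Lemma~\ref{lem:gluing} to its skeleton, with $Z_Y=E_Y$. By Lemma~\ref{lem:skeleton}, we have $G_x\neq\{1\}$ for all $x\in V_0$, which gives Hypothesis~(2). Lemmas~\ref{lem:points} and~\ref{lem:skeleton} give Hypothesis~(1). Let $T_K$ be the tree associated with the trivial coset, that is, the minimal subtree of $H$. Let $W$ be the union of the stars of the vertices $Y\subseteq T_K$. It is $K$-invariant. It is connected, because every arc of $T_K$ is covered by finitely many such $Y$. If $Y\subseteq T_K$, the trivial coset is one of the $d$ cosets permuted by $E_Y$. So $K\cap E_Y$ has finite index in $E_Y$, which is Hypothesis~(3). Thus $\sqrt K$ is a subgroup containing an element of degree one.
\end{proof}

\section{Periodic subgroups of relatively hyperbolic groups}\label{sec:relhyp}

We prove Theorem~\ref{thm:main} for all finitely generated $\phi$-admissible subgroups satisfying (F). Until the last proof of this section, $G$ is nonelementary and one-ended relative to $\cP$.

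\subsection{Refining the JSJ tree}

For a QH vertex $v$, let $\Sigma_v'$ be $\Sigma_v$ if this surface is orientable, and its orientation cover otherwise. Let $\Out^\circ(G,\cP)$ consist of the elements of the subgroup in Theorem~\ref{thm:JSJ}(4) which satisfy two more conditions. They fix each class in $\cP$, and the mapping class induced on each $\Sigma_v$ has an orientation preserving lift to $\Sigma_v'$ acting trivially on $H_1(\Sigma_v',\ZZ/3\ZZ)$. This is a finite index subgroup. Fix $\phi\in\Out^\circ(G,\cP)$ with neat peripheral restrictions.

\begin{lem}\label{lem:refined}
The group $E$ acts on a bipartite simplicial tree $U$ with the following properties. Edges have nontrivial $G$-stabilisers. The groups $G_w$, for $w\in V_0$, are pairwise distinct maximal elementary subgroups, and they include all maximal peripheral subgroups. Each $v\in V_1$ has nonelementary $G_v$ and is of one of two types.
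\begin{itemize}
\item \emph{Central}: $E_v=G_v\times\langle z_v\rangle$ with $\deg z_v=1$.
\item \emph{Pseudo-Anosov}: $G_v$ is the fundamental group of a compact hyperbolic surface, the elements of $E_v$ act on it through homeomorphisms, and $\deg(E_v)=\ZZ$. The incident edge groups are exactly the boundary subgroups, and each of them is centralised by an element of degree one of $E_v$. A nontrivial subgroup of $G_v$ centralised by an element of $E_v\setminus G$ lies in a boundary subgroup.
\end{itemize}
\end{lem}

\begin{proof}
Start with the tree of Theorem~\ref{thm:JSJ}. Let $M$ be a maximal elementary subgroup which is peripheral or contains a boundary subgroup of a QH vertex. Then $M$ is elliptic. If it is not the stabiliser of a vertex in $V_0$, it fixes a unique vertex, which lies in $V_1$. In that case we attach there a new terminal vertex of $V_0$ with stabiliser $M$. This can be done $E$-equivariantly. Now the edge groups at a QH vertex are exactly its boundary subgroups. Rigid vertices are central by Theorem~\ref{thm:JSJ}(4).

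Let $v$ be QH, and let $\psi'$ be the above lift to $\Sigma_v'$. By Ivanov's theorem~\cite[Theorem~1.7, Corollary~1.8 and Chapter~7]{Iva}, $\psi'$ fixes every oriented boundary curve and every oriented curve of its canonical reduction system. Moreover it preserves each complementary piece, and restricts there to the identity or to a pseudo-Anosov class. Being canonical, this system is invariant under the deck group, so it comes from a system of disjoint simple closed geodesics on $\Sigma_v$.

Lift these geodesics to the universal cover of $\Sigma_v$, and replace $v$ by the dual bipartite tree. It has a vertex in $V_0$ for each line and a vertex in $V_1$ for each complementary region. Attach each old edge at $v$ to the region bounded by the corresponding boundary line. The construction is $E_v$-equivariant, so it extends to a refinement of the $E$-tree.

The stabiliser of a new vertex in $V_0$ is maximal cyclic in $G_v$ and is not a boundary subgroup. So it is nonperipheral and fixes only $v$ in the old tree, and hence it is maximal elementary. The new vertices in $V_1$ are central or pseudo-Anosov according to the restriction of $\psi'$. When $\Sigma_v$ is nonorientable, the required properties pass from the orientation cover to $\Sigma_v$, because square roots in $G_v$ are unique.
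\end{proof}

For $w\in V_0$ we have $E_w=N_E(G_w)$. A nontrivial element of $G$ fixes at most one vertex of $V_0$. If $v$ is central, then $z_v$ is unique, since $G_v$ has trivial centre. It centralises the incident edge groups, so it fixes every edge at $v$. Set $Z_v=\langle z_v\rangle$ if $v$ is central, and $Z_v=E_v$ otherwise. These groups satisfy Hypothesis~(1) of Lemma~\ref{lem:gluing}.

Every edge group is centralised by an element of degree one. So, if $G_w$ is cyclic, then $E_w\simeq\ZZ^2$ and $E_w$ contains an element of degree one. In particular, $E_w$ is basic for every $w\in V_0$.

\begin{lem}\label{lem:hyp}
The tree $U$ satisfies the hypotheses of Lemma~\ref{lem:acyl}.
\end{lem}

\begin{proof}
Let $e,e'$ be distinct edges at $v\in V_1$, and let $w$ be the other endpoint of $e$. We have $G_e\cap G_{e'}=\{1\}$.

Suppose that $v$ is central. Then $E_e=(G_v\cap G_w)\times\langle z_v\rangle$ is root-closed in $E_v$, and $E_e\cap E_{e'}=\langle z_v\rangle$. To see that $E_v$ is neat, let $s=az_v^d$ with $a\in G_v$ and $d\neq0$, and let $s^n$ commute with $g\in G_v\setminus\{1\}$. Then $a$ lies in the maximal elementary subgroup $M$ containing $g$. If $M$ is cyclic, $s$ commutes with $g$. If $M$ is peripheral, the same holds because $s$ lies in the neat group $N_E(M)$.

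Suppose that $v$ is pseudo-Anosov. The square of any $r\in E_e\cap E_{e'}$ centralises $\langle G_e,G_{e'}\rangle$. So $r\in G$, and $r=1$. If $s\in E_v$ and $s^n\neq1$ fixes $e$, then $s^n$ also fixes $se$, so $se=e$. Finally, let $s\in E_v\setminus G$ and let $s^n$ commute with $g\in G_v\setminus\{1\}$. Then $g$ fixes exactly one edge at $v$, say $e$. This edge is fixed by $s^n$, hence by $s$. So $s$ and $g$ lie in the neat group $E_w$, and they commute.
\end{proof}

\subsection{Conclusion and proof of Theorem~\ref{thm:main}}

\begin{prop}\label{prop:oneended}
The outer automorphism $\phi$ satisfies {\rm(A1)} and {\rm(A2)}. It satisfies {\rm(A3)} for every finitely generated $\phi$-admissible subgroup $H$ with Property {\rm(F)}.
\end{prop}

\begin{proof}
Lemma~\ref{lem:acyl} gives (A1), and it gives (A2) for nonelliptic subgroups. Let $A$ be nonperipheral, elliptic, and centralised by some $r\notin G$. If $A$ fixes $w\in V_0$, then $E_w$ is abelian and contains an element of degree one. Otherwise $A$ fixes a unique vertex $v\in V_1$, and $r\in E_v$. Then $v$ cannot be pseudo-Anosov, and $z_v$ centralises $A$. This proves (A2).

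Let $H\neq\{1\}$ and $K\cap G=H\neq K$. By Lemma~\ref{lem:acyl} and~\eqref{eq:basic}, $\sqrt{K_w}$ is a subgroup for every $w\in V_0$. If $H$ fixes $w\in V_0$, then $K=K_w$. If moreover $H$ is nonperipheral, then $\sqrt K=E_w$. So (A3) holds in this case.

Otherwise, let $W$ be the minimal subtree of $H$, which may be a single vertex of $V_1$. It is $K$-invariant and $H\backslash W$ is finite. So every vertex and every edge of $W$ is fixed by an element of $K\setminus G$. By Lemma~\ref{lem:gluing}, it suffices to show that $Z_v\subseteq\sqrt K$ for each $v\in W\cap V_1$.

\medskip
\noindent{\bf Case 1.} The group $H_v$ is trivial or fixes an edge at $v$.

Then $W\neq\{v\}$, so $W$ has two distinct edges $e,e'$ at $v$. We claim that some element of $K\setminus G$ fixes two distinct edges at $v$. If $H_v$ is trivial, then $K_v$ is cyclic, so $K_e\cap K_{e'}$ is nontrivial. Otherwise $H_v$ fixes exactly one edge at $v$. This edge is fixed by $K_v$, and it differs from $e$ or from $e'$. The claim follows. By the proof of Lemma~\ref{lem:hyp}, $v$ is central and this element is a nontrivial power of $z_v$. So $Z_v\subseteq\sqrt K$.

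\medskip
\noindent{\bf Case 2.} The group $H_v$ is nontrivial and fixes no edge at $v$.

Then $H_v$ fixes no vertex of $V_0$, so it is nonperipheral. Let $r\in K_v\setminus G$. It normalises $H_v$.

Suppose that $v$ is central, and write $r=az_v^n$ with $a\in G_v$. Then $a$ normalises $H_v$. So a nonperipheral element of $H_v$ fixes all the cosets $a^iH$. By~(F), $a^j\in H$ for some $j\geq1$. Hence $z_v^{nj}\in K$.

Suppose that $v$ is pseudo-Anosov. The group $H_v$ is finitely generated, since $H$ is and since the edge groups at $v$ are cyclic~\cite[Lemma~1.11]{Gui}. It is not cyclic, since otherwise $r^2$ would centralise it and it would lie in a boundary subgroup. Realise $G_v$ as a lattice in $\mathrm{Isom}(\mathbb H^2)$ whose boundary subgroups are parabolic. The element $r$ induces a homeomorphism of the finite type surface $H_v\backslash\mathbb H^2$, which permutes its finitely many ends. So a loop around an end commutes with an element of $K_v\setminus G$. It therefore lies in a boundary subgroup of $G_v$. Thus every end is a cusp, the surface has finite area, and $H_v$ has finite index in $G_v$. Then $K_v$ has finite index in $E_v=Z_v$.
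\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=G_1\ast\dots\ast G_k\ast F_N$ be a Grushko decomposition relative to $\cP$. The associated system $\cG$ is $\Out(G,\cP)$-invariant. Each $G_i$ is hyperbolic relative to the induced structure $\cP_i$. It is either maximal peripheral, or nonelementary and one-ended relative to $\cP_i$. Let $\Out^\circ(G,\cP)$ consist of the $\phi\in\Out(G,\cP)\cap\Out_3(G,\cG)$ with $\phi_{|G_i}\in\Out^\circ(G_i,\cP_i)$ for every nonelementary $G_i$.

Let $\phi\in\Out^\circ(G,\cP)$ have neat peripheral restrictions, and let $H$ be finitely generated and $\phi$-admissible, with Property~(F). Let $B$ be a conjugate of some $G_i$. The group $H\cap B$ is a free factor of $H$, so it is finitely generated. It is $\phi_{|B}$-admissible and satisfies~(F) in $B$. By Proposition~\ref{prop:oneended}, or by hypothesis if $B$ is peripheral, $\phi_{|B}$ is neat and is neat modulo $H\cap B$.

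So Theorem~\ref{thm:free} applies to $(G,\cG)$. It gives (A1) and the first half of (A3). It also gives (A2) and the second half of (A3) for subgroups not contained in any such $B$. The normaliser of a nontrivial subgroup of $B$ lies in $N_E(B)$, so the remaining subgroups are covered by Proposition~\ref{prop:oneended}.
\end{proof}

\section{Aperiodic finite index subgroups: applications and examples}\label{sec:applications}

\subsection{Abelian and nilpotent peripheral subgroups}

\begin{lem}\label{lem:nilpotent}
Let $P$ be finitely generated and residually torsion free nilpotent, and let $\psi\in\Out(P)$ act trivially on $H_1(P,\ZZ/3\ZZ)$. Then $\psi$ is neat. If $P$ is nilpotent, then $\psi$ is neat modulo every root-closed subgroup.
\end{lem}

\begin{proof}
The characteristic torsion free nilpotent quotients of $P$ separate its elements, so we may assume that $P$ is nilpotent. Let $\Psi$ represent a power of $\psi$. It acts linearly on the Mal'cev completion $P_\QQ$, identified with its Lie algebra. Its eigenvalues are products of its eigenvalues on $H_1(P,\QQ)$. So they lie in the group of algebraic units congruent to $1$ modulo $3$. This group is torsion free: if $1+3\beta$ is a root of unity, all conjugates of the algebraic integer $\beta$ have modulus less than $1$, so $\beta=0$.

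Hence the Zariski closure of $\langle\Psi\rangle$ is connected, and it equals that of $\langle\Psi^n\rangle$ for every $n\geq1$. If $\Psi^n$ preserves $Hg$, it preserves the Zariski closed set $H_\QQ\,g$, and so does $\Psi$. When $H$ is root-closed, we have $P\cap H_\QQ\,g=Hg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toral}]
The peripheral structure $\cP$ is $\Out(G)$-invariant. Let $\Gamma$ be the subgroup of $\Out^\circ(G,\cP)$ acting trivially on each $H_1(P,\ZZ/3\ZZ)$, and let $\phi\in\Gamma$. By Lemma~\ref{lem:nilpotent}, the restrictions $\phi_{|P}$ are neat and every root-closed subgroup is $\phi$-admissible. Theorem~\ref{thm:main} gives Item~(3), as well as Items~(1) and~(2) in the nonperipheral case.

A nontrivial tuple or subgroup of $P$ with periodic conjugacy class is itself periodic under $\phi_{|P}\in\Aut(P)$, since $P$ is abelian and malnormal. It is then fixed, by Lemma~\ref{lem:nilpotent}. Item~(1), applied to a generating tuple, shows that $\Gamma$ is torsion free. For $G=F_N$ we have $\Gamma=\Out_3(F_N,\varnothing)=\IA(F_N,3)$.
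\end{proof}

\subsection{The criterion for aperiodicity, and periodic splittings}

\begin{proof}[Proof of Corollary~\ref{coro:iff}]
Every automorphism of $P$ representing $\phi_{|P}$ extends to a representative of $\phi$. Two elements of $P$ which are conjugate in $G$ are conjugate in $P$. So $(\ast)$ is necessary in~(1). It is also necessary in~(2), since every automorphism of $G_i$ extends to one of $(G,\cG)$. In~(2) the centre of $G$ is trivial, so conjugation by a nontrivial torsion element would have a periodic element which is not fixed. Thus $G$ must be torsion free.

Conversely, take the elements of $\Out^\circ(G,\cP)$, or of $\Out_3(G,\cG)$, whose restrictions lie in the subgroups given by $(\ast)$. Periodic elements are fixed by (A1). Periodic conjugacy classes of elements are fixed by (A2) if they are nonperipheral, and by $(\ast)$ otherwise. Property (A2) for the subgroup $G$ gives torsion freeness. A relative free factor is malnormal and meets each $P$ in $\{1\}$ or $P$, so (A3) applies to it. If it is nontrivial and peripheral, it is maximal peripheral, and its class is fixed by construction.
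\end{proof}

The proof of Item~(1) below follows~\cite[Lemma~2.6]{HoW}.

\begin{coro}\label{coro:splittings}
\begin{enumerate}
\item Let $\phi$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:free}. Every $\phi$-periodic free splitting relative to the peripheral subgroups is fixed by $\phi$.
\item Let $G$ be torsion free hyperbolic and let $\phi\in\Out^\circ(G,\varnothing)$. Every $\phi$-periodic splitting of $G$ over nontrivial root-closed quasiconvex subgroups is fixed by $\phi$.
\end{enumerate}
\end{coro}

\begin{proof}
(1) We may assume that $G$ is not cyclic. A one-edge free splitting is determined by the conjugacy classes of its vertex groups, which are relative free factors. So the one-edge collapses of a periodic free splitting, being periodic, are fixed. The length function of the splitting is the sum of theirs, and it determines the splitting~\cite{CM}.

(2) Let $U$ be the splitting. For some $n\geq1$, the group $E'=\deg^{-1}(n\ZZ)$ acts on $U$, and acts trivially on $G\backslash U$. The vertex groups are root-closed since the edge groups are, and they are quasiconvex by~\cite[Proposition~1.2]{Bow}. Let $c$ be a vertex or an edge. Property~(F) and root-closedness give $N_G(G_c)=G_c$, so $E'_c$ has finite index in $N_E(G_c)$. By (A3) and Lemma~\ref{lem:neat}, $N_E(G_c)=\sqrt{E'_c}$ and $E=G\,N_E(G_c)$. Thus the action of $G$ on the orbit of $c$ extends to $E$, with stabiliser $\sqrt{E'_c}$. These extensions preserve incidence, because $\sqrt{E'_e}\subseteq\sqrt{E'_v}$ when $v$ is an endpoint of $e$. So $E$ acts on $U$.
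\end{proof}

\subsection{Groups with torsion}

In the presence of torsion, one has to work with finite index subgroups of $\Aut(G)$ which do not contain all inner automorphisms.

\begin{coro}\label{coro:torsion}
Let $G$ be a finitely generated virtually torsion free group which is nonelementary and hyperbolic relative to a family $\cP$ of infinite subgroups. Assume that $\Aut(G,\cP)$ has a finite index subgroup $\cA$ whose elements fix their periodic peripheral elements. (This is automatic if $\cP=\varnothing$.) Then $\cA$ has a finite index subgroup $\cA'$, with torsion free image in $\Out(G)$, such that every $\Phi\in\cA'$ fixes:
\begin{enumerate}
\item its periodic elements, and its periodic conjugacy classes of nonperipheral elements;
\item its periodic conjugacy classes of infinite, finitely generated, almost malnormal, nonperipheral subgroups $H$ such that each $H\cap P$ is finite or equal to $P$.
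\end{enumerate}
\end{coro}

\begin{proof}
Choose a characteristic torsion free finite index subgroup $G_0$ with $\ad(G_0)\subseteq\cA$, and give it the induced peripheral structure $\cP_0$. Let $\cA'\subseteq\cA$ consist of the automorphisms which act trivially on $G/G_0$, restrict to elements of $\Out^\circ(G_0,\cP_0)$, and fix each conjugacy class of nonperipheral torsion elements. There are finitely many such classes~\cite[Theorem~4.2]{Osi}, so $\cA'$ has finite index. It contains $\ad(G_0)$, so Theorem~\ref{thm:main} applies to $\Phi_{|G_0}$ for every $\Phi\in\cA'$.

If $\Phi^n(g)=g$, then $c=\Phi(g)g^{-1}\in G_0$ is periodic, hence fixed. So $g=\Phi^n(g)=c^ng$, and $c=1$. Next, let $g$ be nonperipheral of infinite order, with periodic conjugacy class. Some power $g^j\in G_0$ has periodic $G_0$-conjugacy class. By (A2), after composing with an element of $\ad(G_0)$, we may assume that $\Phi(g^j)=g^j$. The centraliser of $g^j$ is finite-by-cyclic, so $g^j$ has finitely many $j$-th roots. Thus $g$ is periodic, hence fixed.

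For~(2), apply (A3) to the malnormal subgroup $H_0=H\cap G_0$ of $G_0$, and note that $H=N_G(H_0)$. Finally, suppose that $\Phi$ has finite order in $\Out(G)$. By (A2), we may assume that it is the identity on $G_0$. Then each $g^{-1}\Phi(g)$ is central in $G_0$, so $\Phi=\mathrm{id}$.
\end{proof}

When $G$ has trivial centre, virtual torsion freeness is necessary: the group $\{g\in G\mid\ad_g\in\cA'\}$ has finite index, and Item~(1) shows that it is torsion free.

\subsection{Sharpness}\label{sec:examples}

In each example, a single outer automorphism has finite orbits of unbounded size. No finite index subgroup can then be aperiodic on the objects considered.

\begin{ex}[Quasiconvex subgroups which are not root-closed]
Let $\Phi\in\Aut(F_2)$ fix $a$ and send $b$ to $ba$. The kernel of the map $F_2\to\ZZ/n\ZZ$ given by $a\mapsto1$ and $b\mapsto0$ is a normal quasiconvex subgroup of period exactly $n$.
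\end{ex}

\begin{ex}[Root-closed subgroups which are not quasiconvex]
Let $Q=\langle a,b\mid ba^2b^{-1}=a^3\rangle$ and $x_n=b^nab^{-n}$. The element $x_n$ commutes with $a^{3^n}$. By Britton's lemma, it does not commute with $a^{3^{n-1}}$. The Rips construction~\cite{Rip} gives a torsion free hyperbolic group $R$ and a finitely generated normal subgroup $D$ with $R/D=Q$. As $Q$ is torsion free, $D$ is root-closed. Choose lifts $\tilde a,\tilde x_n\in R$, and let $G=R\ast\langle y\rangle$.

The subgroup $H=D\ast\langle y\rangle$ is root-closed in $G$. To see this, let $g^j\in H\setminus\{1\}$, and view $G$ as an HNN extension of $R$ over the trivial group. If $g$ is elliptic in the Bass--Serre tree, it is $H$-conjugate into $R$, and $g\in H$ because $D$ is root-closed. Otherwise its axis lies in the minimal subtree of $H$, on whose edges $H$ is transitive, and again $g\in H$.

So the automorphic images $H_n=\langle D,\tilde x_ny\rangle$ of $H$ are finitely generated and root-closed. Let $\Phi$ fix $y$ and act on $R$ as conjugation by $\tilde a$. If $a^j$ commutes with $x_n$, then $\Phi^j(H_n)=H_n$. Otherwise the images of $\Phi^j(H_n)$ and $H_n$ in $Q\ast\langle y\rangle$ are not conjugate. Hence $[H_n]$ has period $3^n$.
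\end{ex}

\begin{ex}[Peripheral conjugacy classes]
Let $P$ be the product of the integral Heisenberg group $\langle x,y\rangle$ with $\langle w\rangle\simeq\ZZ$, and let $z=[x,y]$. Let $\Phi$ fix $x$ and $y$ and send $w$ to $wz$. The conjugacy class of $x^nw$ is $x^nw\langle z^n\rangle$, so it has period $n$. Extending $\Phi$ to $G=P\ast\ZZ$, we see that $\Out(G)$ has no aperiodic finite index subgroup. Nevertheless, by Lemma~\ref{lem:nilpotent}, the conclusions of Theorem~\ref{thm:main} hold on a finite index subgroup of $\Out(G)$.
\end{ex}

\end{document}
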